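\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle_{aa}}
\newcommand{\cg}[1]{\langle #1\rangle_{cg}}

\begin{document}

\title{Optimal accuracy of finite-range coarse-grained models in reproducing the equilibrium probability density of polar liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Probability density matching judges a coarse-grained model by a distance $s$ that limits the error of every equilibrium average. A finite basis estimates $s$ only from below, which leaves open how small $s$ can be when electrostatics is replaced by interactions of range $R$. We treat this question for rigid polar molecules with a hard core and Ewald electrostatics, at every temperature and density, uniformly in the number $N$ of molecules. If the sites keep their orientations, the least value of $N^{-1}\ln(1+s^2)$ over all many-body potentials of range $R$ lies between $cR^{-3}$ and $CR^{-3}\ln^4R$. When the dielectric susceptibility is bounded, the logarithm is absent and an explicit pair potential has the optimal order, also in relative entropy. For every coarser molecular mapping, including one-site water, we construct potentials for which this distance per molecule is at most $C/R$.
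\end{abstract}

\maketitle

\section{INTRODUCTION}

Coarse-grained (CG) simulation of a polar liquid saves effort in two ways. It follows fewer coordinates than the all-atom (AA) system, and it replaces the electrostatic lattice sum by interactions with a cutoff. Local machine-learned force fields share the second approximation. Now that very flexible many-body potentials can be fitted, it is important to know what error is forced by the cutoff itself.

A CG model consists of a mapping $x=x(q)$, a family of potentials $U(x)$, and a distance to be minimized. Inverse Monte Carlo and iterative Boltzmann inversion compare radial distribution functions~\cite{LL,Reith}, and force matching compares mean forces~\cite{Noid}. Other methods use the ratio $\Omega=P_{cg}/P_{aa}$ of the equilibrium densities of $x$. Shell~\cite{Shell} minimized the relative entropy $S_{rel}=-\av{\ln\Omega}$. Lu and Zhou~\cite{LuZhou} based their probability density matching method (PMCG) on
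\begin{equation}
s^2=\av{\Omega^2}-1,\qquad |\cg{B}-\av{B}|\le s\,\sigma(B),
\label{s}
\end{equation}
where $B(x)$ is arbitrary and $\sigma(B)$ is its AA standard deviation. They applied it to a one-site model of TIP3P water. The computed distance $\hat s$, however, is the best constant in eq.~(\ref{s}) for $B$ in the span of a finite basis. Thus $\hat s\le s$, and a small $\hat s$ does not establish eq.~(\ref{s}) with a small $s$.

The controlled error estimates for CG equilibrium densities known to us rest on cluster expansions, for lattice systems with a small parameter~\cite{KPRT} or for dilute fluids~\cite{THT}. For hidden Markov chains, a memory of length $R$ gives an entropy error of order $1/R$~\cite{Sharan}. None of these results covers a dense polar liquid. Its $r^{-3}$ interaction is not absolutely summable, and removing the tail changes the energy of some conformations by order $N$ however large $R$ is.

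Truncated electrostatics~\cite{Wolf} has been studied mainly through selected observables. Rodgers and Weeks~\cite{RW} derived approximate corrections to the energy and pressure that scale as the inverse cube of the smoothing length. Failures of short-range models in polarization fluctuations are documented in Refs.~\cite{Cox,Parker,Thakur}. Ananth and Yue~\cite{AY} constructed local potentials with small training error and a wrong equilibrium, and showed that a one-sided energy bound excludes this failure. These works concern particular potentials and do not determine the accuracy of the best one.

In this work we bound the exact distance $s$ of the best model of range $R$, with no small parameter and no assumption on the decay of correlations. For oriented sites, $N^{-1}\ln(1+s^2)$ is of order $R^{-3}$ up to a power of $\ln R$, and the lower bound holds for potentials of every body order. For arbitrary molecular mappings we obtain the upper bound $C/R$. To our knowledge these bounds are new.

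Section~\ref{theory} states and proves the results. Section~\ref{test} applies them to water and to a dipolar fluid for which the order $R^{-3}$ is exact. No simulations are used.

\section{THEORY AND METHODS}
\label{theory}

\subsection{Distance between models}

The AA system has $N=\rho L^3$ identical rigid molecules in a periodic cube of side $L$, at inverse temperature $\beta$. Molecule $i$ has coordinates $q_i=(r_i,\omega_i)$, with $\omega_i\in SO(3)$. The nonelectrostatic energy $V_0$ consists of a hard core of diameter $1$ and a bounded, translation-invariant pair potential $v(q_i,q_j)$ that vanishes for $r_{ij}>r_0$. We suppose that conformations without overlap have positive measure. Each molecule carries charges $e_\kappa$ at body positions $b_\kappa$, with
\[
|b_\kappa|<\tfrac12,\qquad \sum_\kappa e_\kappa=0,\qquad \mu=\sum_\kappa e_\kappa b_\kappa\ne0 .
\]
They interact through the Ewald potential $G(r)=4\pi L^{-3}\sum_{k\ne0}e^{ik\cdot r}/k^2$.

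We use the field form of the energy, as in stability proofs for dipolar matter~\cite{BGW}. Fix a smooth radial probability density $\theta$ whose support has radius below $\frac12-\max|b_\kappa|$, and put
\[
p_0(r)=\sum_\kappa e_\kappa b_\kappa\int_0^1\theta(r-tb_\kappa)\,dt,\qquad
p_i(r)=\omega_ip_0\big(\omega_i^{-1}(r-r_i)\big),\qquad p=\sum_{i=1}^Np_i .
\]
Then $\int p_0=\mu$ and $-\nabla\cdot p_0=\sum_\kappa e_\kappa\theta(\cdot-b_\kappa)$. By the mean value property, smearing the charges shifts $G$ between molecules, and $G-1/|r|$ within a molecule, by a constant. This constant cancels by neutrality. Hence, up to an additive constant,
\begin{equation}
V=V_0+2\pi(p,\Pi p),\qquad \Pi(k)=kk^T/k^2,\quad\Pi(0)=0 .
\label{V}
\end{equation}
Here $(\cdot,\cdot)$ is the $L^2$ product on the box, and $\Pi$ is an orthogonal projection. The $p_i$ have disjoint supports, so $|p(r)|\le\sup|p_0|$ everywhere.

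A molecular mapping is $x_i=(r_i,o(\omega_i))$, with any measurable $o$. A constant $o$ gives spherical sites, and $o(\omega)=\omega$ gives \emph{oriented sites}. Integrating out the remaining variables gives the free energy surface $A(x)$, with $P_{aa}\propto e^{-\beta A}$. A normalizable model $P_{cg}\propto e^{-\beta U}$ has \emph{range $R$} if
\[
U(x)=\sum_{S\subset\{1,\dots,N\}}U_S(x_S),\qquad U_S=0\ \text{ whenever }\ \max_{i,j\in S}r_{ij}>R .
\]
The $U_S$ are otherwise arbitrary, with values in $(-\infty,\infty]$. External fields are allowed, and so are neural network site energies with receptive radius $R/2$. Our object is
\[
{\cal E}(R)=\inf_{U\text{ of range }R}\ N^{-1}\ln(1+s^2),
\]
where $s=\infty$ if $P_{cg}$ has weight outside the support of $P_{aa}$. With the overlap $F=\int\sqrt{P_{aa}P_{cg}}$, Jensen's inequality gives
\begin{equation}
-2\ln F\le\cg{\ln\Omega}\le\ln(1+s^2)\le\ln\sup\Omega,\qquad -2\ln F\le S_{rel}.
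\label{chain}
\end{equation}

We also use the largest polarization susceptibility of the AA system,
\[
\chi=\sup_{\|f\|=1}\beta\av{(f,p)^2}.
\]
It is finite in every box. It stays bounded as $L$ grows exactly when the polarization structure factor does, as is expected in an ordinary liquid.

Throughout, $c$, $C$ and their indexed versions are positive constants that depend only on $p_0$, $v$, $\beta$ and $\rho$.

\medskip\noindent\textbf{Theorem.} \emph{For every $\beta>0$ and $\rho>0$ there is $C_0$ such that the following holds whenever $R\ge C_0$ and $L\ge C_0R$.}

\emph{(a) For oriented sites, every model of range $R$ has $F\le e^{-cN/R^3}$, and}
\begin{equation}
\frac{c}{R^3}\le{\cal E}(R)\le\frac{C\ln^4R}{R^3}.
\label{a}
\end{equation}

\emph{(b) For oriented sites, an explicit pair potential of range $R$, independent of $\beta$ and $\rho$, has}
\begin{equation}
S_{rel}+\ln(1+s^2)\le\frac{24\chi L^3}{(R-1)^3}+2\pi\chi .
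\label{b}
\end{equation}

\emph{(c) For every molecular mapping, ${\cal E}(R)\le C/R$. There is also a translation-invariant model of range $R$ with}
\begin{equation}
S_{rel}+\ln(1+s^2)\le C(1+\chi)N/R .
\label{c}
\end{equation}

\medskip
If $\chi$ is bounded, (a) and (b) show that the optimal error per molecule has order exactly $R^{-3}$, both in $\ln(1+s^2)$ and in $S_{rel}$. Many-body terms can then improve on a pair potential only by a constant factor. Part (a) also shows that $s$ grows exponentially with $N$ at fixed $R$, even if $\hat s=0$.

\subsection{Optimization of CG models}

Suppose that $U\ge A$ everywhere, and let $Z=\av{e^{-\beta(U-A)}}$. Then $\Omega=e^{-\beta(U-A)}/Z$ and $S_{rel}=\beta\av{U-A}+\ln Z$. Therefore
\begin{equation}
\sup\Omega\le1/Z,\qquad S_{rel}+\ln\sup\Omega\le\beta\av{U-A}.
\label{maj}
\end{equation}
This is a Gibbs--Bogoliubov argument, and the first inequality is essentially Theorem 4.6(ii) of Ref.~\cite{AY}. The task is to find such a $U$ with finite range.

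We take $U$ to be the free energy surface of $V+\Delta$, where $\Delta(q)\ge0$. Then $e^{-\beta(U-A)}$ is the AA average of $e^{-\beta\Delta}$ at fixed $x$, so
\begin{equation}
U\ge A,\qquad Z=\av{e^{-\beta\Delta}},\qquad\av{U-A}\le\av{\Delta}.
\label{maj2}
\end{equation}

Let $g_{a,n}$ be the $2n$-fold convolution of the uniform probability density on the ball of radius $a/(2n)$. It vanishes for $|r|>a$, and its Fourier transform is
\[
\phi_{a,n}(k)=\Big[\frac{3(\sin t-t\cos t)}{t^3}\Big]^{2n}\in[0,1],\qquad t=\frac{a|k|}{2n}.
\]
Define
\begin{equation}
K_{a,n}=(1-\phi_{a,n})\Pi+\phi_{a,n}=\Pi+\phi_{a,n}(1-\Pi)\ \ge\ \Pi .
\label{K}
\end{equation}
The function $4\pi(1-\phi_{a,n})/k^2$ is the transform of $|r|^{-1}-g_{a,n}*|r|^{-1}$, which vanishes for $|r|>a$ by Newton's theorem. Differentiating twice and periodizing shows that the kernel of $K_{a,n}$ has range $a$. Thus $V_0+2\pi(p,K_{a,n}p)$ is a pair potential of range $\max(a+1,r_0)$. It equals $V+{\cal D}_{a,n}(p)$, where
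\begin{equation}
{\cal D}_{a,n}(f)=2\pi\big(f,\phi_{a,n}(1-\Pi)f\big)\ge0 .
\label{D}
\end{equation}
A conventional smooth truncation keeps only $(1-\phi)\Pi$ and lowers the longitudinal energy. Equation~(\ref{K}) keeps that energy exact and penalizes transverse polarization at long wavelengths. It is a finite-range relative of Brown's upper bound on magnetostatic energy~\cite{Brown}.

Take $n=1$, $a=R-1$ and $\Delta={\cal D}_{a,1}(p)$. The projection $1-\Pi(k)$ has rank two, except at $k=0$, where it has rank three. Poisson summation gives $\sum_k\phi_{a,1}(k)=L^3g_{a,1}(0)=6L^3/(\pi a^3)$. Hence
\[
\beta\av{\Delta}\le2\pi\chi\Big(2\sum_k\phi_{a,1}(k)+1\Big)=\frac{24\chi L^3}{a^3}+2\pi\chi .
\]
With eqs.~(\ref{chain}), (\ref{maj}) and (\ref{maj2}), this proves (b). The intermediate upper bound $\beta\av{\Delta}$ is an ordinary AA average and needs no free energy calculation.

A PMCG fit inherits the bounds on $S_{rel}$. Let $U_*$ be the potential of eq.~(\ref{b}) or (\ref{c}), and let $U-U_*$ lie in the span of a basis of bounded functions. Then
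\begin{align*}
S_{rel}[U]-S_{rel}[U_*]&=\beta\av{U-U_*}-\ln\cg{e^{\beta(U-U_*)}}\\
&\le\beta\av{U-U_*}-\beta\cg{U-U_*}\le\beta\hat s\,\sigma(U-U_*),
\end{align*}
where $\hat s$ and the CG averages refer to $U$.

\subsection{External field correction}
\label{field}

In ordered phases or at critical points $\chi$ can diverge with $L$. A one-body correction removes the dependence on $\chi$. Local molecular field theory also adds an external field, determined by an average density~\cite{RW}. Here the field is determined by a single conformation.

Let $\xi(q)$ be a sum of one-molecule terms with values in a Hilbert space, and let ${\cal D}$ be a nonnegative quadratic form. For fixed $q^0$, the function
\begin{equation}
\Delta(q)={\cal D}\big(\xi(q)-\xi(q^0)\big)
\label{shift}
\end{equation}
differs from ${\cal D}(\xi(q))$ by a constant and one-body terms. Suppose that the allowed conformations are divided into ${\cal N}$ classes, with $\beta{\cal D}(\xi(q)-\xi(q'))\le\eta$ whenever $q$ and $q'$ are in the same class. Take $q^0$ in the most probable class. Then $Z\ge e^{-\eta}/{\cal N}$, so
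\begin{equation}
\ln\sup\Omega\le\eta+\ln{\cal N}.
\label{cover}
\end{equation}
An equilibrium snapshot may also serve as $q^0$. Classes of probability below $e^{-t}/{\cal N}$ have total probability at most $e^{-t}$. So eq.~(\ref{cover}) holds for a snapshot, with $t$ added on the right, with probability at least $1-e^{-t}$.

We apply this with $\xi=p$, ${\cal D}={\cal D}_{a,n}$, $a=R-1$ and $n=\lceil2\ln a\rceil$. Since $3\sqrt{1+t^2}/t^3<1/e$ for $t\ge4$, we have $\phi_{a,n}\le a^{-4}$ for $|k|\ge k_c=8n/a$. The real vector fields with wave numbers below $k_c$ form a space of dimension $n_c$, with $c(Lk_c)^3\le n_c\le C(Lk_c)^3$. We classify conformations by the integer parts of the coordinates of $p$ in an orthonormal basis of this space. Since $\|p\|^2\le CL^3$,
\[
\eta\le C(n_c+L^3a^{-4}).
\]

The integer vectors that occur have $\ell^1$ norm at most $n_cT$, where $T=1+C(L^3/n_c)^{1/2}\le Ca^{3/2}$. Their number is at most
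\[
e^{n_c}\Big(\sum_{m\in\mathbb Z}e^{-|m|/T}\Big)^{n_c}\le[e(1+2T)]^{n_c}.
\]
Thus $\eta+\ln{\cal N}\le CL^3a^{-3}\ln^4a$. This proves the upper bound in eq.~(\ref{a}).

\subsection{Elimination of orientations}
\label{blocks}

Integrating out orientations generally destroys a finite range. To prove (c) we construct a majorant in which orientations in different blocks do not interact. We use a finite-range decomposition over scales, a device familiar from renormalization theory~\cite{BGM}.

Tile the box by cubes $Q_\alpha$ of side $\ell\in[R/4,R/2]$, and let $Q_\alpha^+$ be the $\frac12$-neighborhood of $Q_\alpha$. Consider families $f=(f^\alpha)$ of $L^2$ fields, with $f^\alpha$ supported in $Q_\alpha^+$, and write $\bar f=\sum_\alpha f^\alpha$. A conformation gives the family $\xi(q)=(p^\alpha)$, where $p^\alpha=\sum_{r_i\in Q_\alpha}p_i$.

Let $j_*$ be the largest integer with $2^{j_*}+1<\ell$. Put $K=K_{2^{j_*},1}=\sum_{j=0}^{j_*}T_j$, where
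\[
T_0=K_{1,1},\qquad T_j=K_{2^j,1}-K_{2^{j-1},1}=(\phi_{2^j,1}-\phi_{2^{j-1},1})(1-\Pi).
\]
The kernel of $T_j$ has range $2^j$. Also $\|T_j(k)\|\le C\Lambda_j(k)$, where $\Lambda_0=1$ and $\Lambda_j=(1+4^jk^2)^{-1}$ for $j\ge1$. Let $S_j$ be the set of points within $2^j+1$ of a block face, and define
\[
f_j^\alpha=1_{S_j}f^\alpha,\qquad\Gamma(f)=\sum_{j=0}^{j_*}\sum_\alpha(f_j^\alpha,\Lambda_jf_j^\alpha).
\]

For $\alpha\ne\alpha'$ the range of $T_j$ gives $(f^\alpha,T_jf^{\alpha'})=(f_j^\alpha,T_jf_j^{\alpha'})$. This vanishes unless the blocks touch. Each block touches 26 others, so the Cauchy--Schwarz inequality gives
\[
\Big|(\bar f,K\bar f)-\sum_\alpha(f^\alpha,Kf^\alpha)\Big|\le C_1\Gamma(f).
\]
The set $S_{j_*}$ is the whole box. With $\phi=\phi_{2^{j_*},1}$, the same argument gives
\[
0\le(\bar f,(K-\Pi)\bar f)\le(\bar f,\phi\bar f)\le27\sum_\alpha(f^\alpha,\phi f^\alpha)\le C\Gamma(f).
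\]
Consequently the quadratic form
\begin{equation}
{\cal D}(f)=2\pi\Big[\sum_\alpha(f^\alpha,Kf^\alpha)+C_1\Gamma(f)-(\bar f,\Pi\bar f)\Big]
\quad\text{satisfies}\quad0\le{\cal D}\le C\Gamma .
\label{Dblock}
\end{equation}

For pairs in different blocks we also replace $v$ by $\|v\|_\infty1_{r_{ij}\le r_0}$. This adds an energy $\Delta_0$, and the hard core gives $0\le\Delta_0\le CL^3/\ell$. Now $V+\Delta_0+{\cal D}(\xi)$ is a sum of short-range pair terms that depend only on positions and of terms that each involve a single block. This remains true after the shift (\ref{shift}). The integral over the eliminated variables therefore factorizes, and
\begin{equation}
U(x)=\text{(position pair terms)}+\sum_\alpha U_\alpha(x_i:r_i\in Q_\alpha).
\label{Ublock}
\end{equation}
Inclusion--exclusion writes $U_\alpha$ as a sum over subsets of the sites in $Q_\alpha$. Since $\sqrt3\,\ell<R$, the potential $U$ has range $R$.

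It remains to estimate $\Gamma$. Let $E_j$ average a field over the cells of a periodic grid of spacing $h_j$, with $2^{2j/5}\le h_j\le2\cdot2^{2j/5}$. For a field $u$, put $u'=(1-E_j)u$ and $\psi=\Lambda_ju'$. For $j\ge1$, the Poincar\'e inequality in each cell gives
\[
(u',\Lambda_ju')=(u,(1-E_j)\psi)\le h_j\|u\|\,\|\nabla\psi\|\le h_j2^{-j}\|u\|\,(u',\Lambda_ju')^{1/2}.
\]
Hence $(u,\Lambda_ju)\le2\|E_ju\|^2+C2^{-6j/5}\|u\|^2$, and this holds trivially for $j=0$. If $f$ is $\xi(q)$ or $\xi(q)-\xi(q')$, then $\sum_\alpha\|f_j^\alpha\|^2\le C2^jL^3/\ell$. Summing over $j$,
\begin{equation}
\Gamma(f)\le2\sum_{j,\alpha}\|E_jf_j^\alpha\|^2+CL^3/\ell .
\label{Gamma}
\end{equation}
Let $n_j$ count the pairs of a block $\alpha$ and a cell of grid $j$ that meets $Q_\alpha^+\cap S_j$. Then
\[
n_j\le C2^jh_j^{-3}L^3/\ell\le C2^{-j/5}L^3/\ell .
\]

For each such pair, record the integer parts of the three components of $h_j^{-3/2}\int_{\rm cell}1_{S_j}p^\alpha$. These components are orthonormal coordinates of $E_j1_{S_j}p^\alpha$ and are bounded by $Ch_j^{3/2}$. The resulting classes satisfy
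\[
\ln{\cal N}\le C\sum_j(j+1)n_j\le CL^3/\ell,\qquad\eta\le C\sum_jn_j+CL^3/\ell\le CL^3/\ell,
\]
by eqs.~(\ref{Dblock}) and (\ref{Gamma}). Adding $\beta\sup\Delta_0$ to eq.~(\ref{cover}) proves ${\cal E}(R)\le C/R$.

For eq.~(\ref{c}) we omit the shift and write $p^\alpha=1_{Q_\alpha}p+e^\alpha$. By the definition of $\chi$,
\[
\sum_\alpha\av{\|E_j1_{S_j\cap Q_\alpha}p\|^2}\le3n_j\chi/\beta .
\]
The field $e^\alpha$ is bounded and is supported within $\frac12$ of $\partial Q_\alpha$. Its support fills at most a fraction $C/h_j$ of any cell, so $\|E_j1_{S_j}e^\alpha\|^2\le C\ell^2/h_j$. Summing over $\alpha$ and $j$ gives
\[
\beta\av{U-A}\le\beta\av{\Delta_0+{\cal D}(\xi)}\le C(1+\chi)L^3/\ell .
\]
Finally, average $U$ over all translations of the construction. This preserves the range, the inequality $U\ge A$ and the bound on $\av{U-A}$. Equation~(\ref{maj}) completes the proof of (c).

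\subsection{Lower limit of the distance}

Let the sites be oriented, and let $U$ be any potential of range $R$. We fix enough coordinates to make two sets of molecules independent in the CG model. We then show that their dipolar coupling keeps the AA distribution away from every product distribution. The proof has five steps.

\emph{1. Choice of the two sets.} Fix any positions without overlap. Tile the box by small cubes of side $a\in(R,2R]$, grouped into large cubes of side $2na$. This is possible for $L\ge4nR$, and the integer $n$ is chosen below. A greedy choice gives at least $cN$ molecules with mutual distances above $r_0$. Keep those in the most populated of the eight parity classes of small cubes, and call this set $I$. Then $|I|\ge c_1L^3$, with $c_1$ independent of $n$. Members of $I$ in different small cubes are more than $R$ apart.

By the Cauchy--Schwarz inequality, at least $|I|^2(2na/L)^3\ge c_1(2n)^3|I|a^3$ ordered pairs in $I$, including diagonal pairs, share a large cube. By the hard core, at most $C_2|I|a^3$ share a small cube. Fix $n$ with $c_1(2n)^3\ge2C_2$. Assigning each small cube at random to one of two sets separates half of the remaining pairs on average. So there is a partition $I=I_1\cup I_2$ such that
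\begin{equation}
\text{dist}(I_1,I_2)>R,\qquad\#\{(i,j)\in I_1\times I_2:\ r_{ij}\le7nR\}\ge cL^3R^3 .
\label{pairs}
\end{equation}

Let ${\cal G}$ be the group of the 24 rotations of a cube. Condition on the positions, on the orientations outside $I$, and on the cosets ${\cal G}\omega_i$ for $i\in I$. What remains is one variable $g_i\in{\cal G}$ for each $i\in I$, with $\omega_i=g_i\omega_i^0$ and uniform reference measure. No term of $U$ involves both $I_1$ and $I_2$, so the conditional CG law is a product $P_1P_2$. The conditional AA law is $P\propto e^{-H}$, with
\[
H(g)=2\pi\beta\Big\|\Pi\Big(p_{out}+\sum_{i\in I}p_i(g_i)\Big)\Big\|^2+\sum_{i\in I}v_i(g_i),\qquad|v_i|\le C .
\]
Here $p_{out}$ and $v_i$ come from the fixed molecules. The overlap $F$ is the integral of the conditional overlap $F'$ against the geometric mean of the two marginal laws, which has mass at most one. It therefore suffices to bound $F'$ uniformly.

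\emph{2. Two replicas.} Regard $\Psi=\sqrt P$ as a matrix with rows $g_{I_1}$ and columns $g_{I_2}$. Since $\sqrt{P_1}$ and $\sqrt{P_2}$ are unit vectors,
\begin{equation}
F'^4\le\|\Psi\|_{op}^4\le\text{tr}\,(\Psi\Psi^T)^2\equiv\tau .
\label{purity}
\end{equation}
We evaluate $\tau$ by the replica swap used for entanglement entropies~\cite{swap}, with the sum and difference variables used for correlation inequalities~\cite{Lebowitz}. Let $z_i=(g_i,g_i')$, and put
\[
u_i=\tfrac12[p_i(g_i)+p_i(g_i')],\qquad d_i=\tfrac12[p_i(g_i)-p_i(g_i')].
\]
Then $H(g)+H(g')=H_0(z)+X(z)$, where
\begin{align*}
H_0&=4\pi\beta\Big[\Big\|\Pi\Big(p_{out}+\sum_Iu_i\Big)\Big\|^2+\Big\|\Pi\sum_{I_1}d_i\Big\|^2+\Big\|\Pi\sum_{I_2}d_j\Big\|^2\Big]+\sum_I[v_i(g_i)+v_i(g_i')],\\
X&=\sum_{i\in I_1,\,j\in I_2}X_{ij},\qquad X_{ij}(z_i,z_j)=8\pi\beta(d_i,\Pi d_j).
\end{align*}
Exchanging $g_i$ and $g_i'$ for all $i\in I_1$ preserves $H_0$ and reverses $X$. Writing out the trace gives $\tau=\sum_ze^{-H_0}/\sum_ze^{-H_0-X}$. If $\mathbb E$ denotes the average with weight $e^{-H_0}$, then
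\begin{equation}
1/\tau=\mathbb E\,e^{-X}=\mathbb E\,e^{X}.
\label{tau}
\end{equation}

\emph{3. Size of the couplings.} The scaling $G(r)=L^{-1}G|_{L=1}(r/L)$ gives $|\nabla^mG|\le C|r|^{-m-1}$ for $m=2,3$. For $|r|\le cL$ it also gives $\|\nabla\nabla G\|_{HS}\ge\sqrt6|r|^{-3}-CL^{-3}\ge2|r|^{-3}$, in Hilbert--Schmidt norm. The kernel of $\Pi$ is $-\nabla\nabla G/4\pi$, so
\[
X_{ij}=-2\beta\,m_i\cdot\nabla\nabla G(r_i-r_j)\,m_j+O(r_{ij}^{-4}),\qquad m_i=\tfrac12(g_i-g_i')\omega_i^0\mu .
\]
The group ${\cal G}$ acts irreducibly on $\mathbb R^3$, so the uniform average of $m_im_i^T$ is $|\mu|^2/6$ times the identity. Let $J_{ij}$ be the uniform average of $X_{ij}^2$ over $z_i$ and $z_j$. For $C_0$ large, $J_{ij}\ge cr_{ij}^{-6}$ for the pairs in eq.~(\ref{pairs}). For all pairs, $|X_{ij}|\le Cr_{ij}^{-3}$. With the hard core, we obtain
\begin{equation}
\sum_{i,j}J_{ij}\ge\frac{c_2L^3}{R^3},\qquad\sum_j\max X_{ij}^2\le\frac{C_3}{R^3}\le\frac13 .
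\label{J}
\end{equation}
The second bound holds for each $i$, and likewise with $i$ and $j$ exchanged. Each $X_{ij}$ is odd under $g_i\leftrightarrow g_i'$ and under $g_j\leftrightarrow g_j'$, so its uniform average over either argument is zero.

\emph{4. Conditional independence.} We decouple the molecules by a Hubbard--Stratonovich field, as in Ref.~\cite{BB}. Only the boundedness of $\Pi$ is needed. Let ${\cal H}_i$ be the span of the 24 fields $p_i(g)$. These spaces are mutually orthogonal, and $\zeta_i=(u_i,d_i)\in{\cal H}_i\oplus{\cal H}_i$ is bounded. Up to a constant,
\[
H_0=\tfrac12\zeta\cdot M\zeta-h\cdot\zeta+\sum_I[v_i(g_i)+v_i(g_i')],\qquad0\le M\le8\pi\beta,\qquad|h|\le8\pi\beta\|p_{out}\| .
\]
The matrix $M$ has three diagonal blocks: all the $u_i$, the $d_i$ on $I_1$, and the $d_i$ on $I_2$. The vector $h$ lies in the first block.

Put $M'=12\pi\beta-M>0$. Given $z$, let $y$ be Gaussian with mean $h+M'\zeta$ and covariance $M'$, and include $y$ in $\mathbb E$. Since $\|p_{out}\|^2\le CL^3$ and the dimension is at most $48N$,
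\begin{equation}
\mathbb E\sum_i|y_i|^2\le CL^3 .
\label{y}
\end{equation}
Expanding the Gaussian exponent shows that, given $y$, the $z_i$ are independent, with laws
\[
\nu_i(z_i)\propto\exp\big[y_i\cdot\zeta_i-6\pi\beta|\zeta_i|^2-v_i(g_i)-v_i(g_i')\big].
\]
Thus $\nu_i$ is at least $w_i=e^{-C_4(1+|y_i|)}\le1$ times the uniform law. Denote the uniform average by a bar. For any function $f(z_i)$ with $\overline f=0$,
\begin{equation}
\text{Var}_{\nu_i}f\ge w_i\,\overline{(f-\nu_if)^2}\ge w_i\overline{f^2}.
\label{var}
\end{equation}

\emph{5. Gain from the coupling.} For $i\in I_1$ let $f_i(z_i)=\sum_jX_{ij}(z_i,z_j)$. Conditioning on $y$ and $z_{I_2}$, and using Jensen's inequality, gives $\ln\mathbb Ee^X\ge\sum_i\mathbb E\ln\nu_i(e^{f_i})$. The joint law of $(z,y)$ is unchanged if we exchange the replicas on $I_1$ and reverse the second block of $y$. Hence $\mathbb E\ln\nu_i(e^{f_i})=\mathbb E\ln\nu_i(e^{-f_i})$. Moreover,
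\[
\nu_i(e^{f_i})\,\nu_i(e^{-f_i})=\sum_{z,\tilde z}\nu_i(z)\nu_i(\tilde z)\cosh[f_i(z)-f_i(\tilde z)]\ge1+\text{Var}_{\nu_i}f_i\ge1+w_i\overline{f_i^2}.
\]
By concavity of the logarithm,
\begin{equation}
\ln\mathbb Ee^X\ge\frac12\sum_{i\in I_1}\mathbb E\Big[w_i\,\overline{\ln(1+f_i^2)}\Big].
\label{first}
\end{equation}

Now fix $y$ and the value of $z_i$. Then $f=f_i(z_i)$ is a sum of independent terms indexed by $j\in I_2$. Let $\tilde f$ be an independent copy, and put $Y=(f-\tilde f)/2$. This is a sum of independent symmetric terms, the $j$th of which is bounded by $\max|X_{ij}|$. With all averages taken at fixed $y$, eq.~(\ref{J}) gives
\[
\mathbb EY^4\le3\Big(\sum_j\max X_{ij}^2\Big)\mathbb EY^2\le\mathbb EY^2 .
\]
Since $Y^2\le\max(f^2,\tilde f^2)$ and $\ln(1+Y^2)\ge Y^2-Y^4/2$,
\[
2\,\mathbb E\ln(1+f^2)\ge\mathbb E\ln(1+Y^2)\ge\tfrac12\mathbb EY^2=\tfrac14\sum_j\text{Var}_{\nu_j}X_{ij}(z_i,\cdot).
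\]
Combining this with eqs.~(\ref{tau}), (\ref{var}) and (\ref{first}), we find
\begin{equation}
\ln(1/\tau)\ge\frac1{16}\,\mathbb E\sum_{i,j}w_iw_jJ_{ij}.
\label{gain}
\end{equation}

By eq.~(\ref{y}), the expected number of molecules with $|y_i|>t$ is at most $CL^3/t^2$. Discarding one molecule lowers $\sum J_{ij}$ by at most $C_3/R^3$. For a sufficiently large constant $t$, the expected sum over the remaining pairs is therefore at least $c_2L^3/(2R^3)$. For those pairs, $w_iw_j\ge e^{-2C_4(1+t)}$. Thus $\ln(1/\tau)\ge cL^3/R^3$, uniformly in the conditioning. Equation~(\ref{purity}) gives $F\le e^{-cN/R^3}$, and eq.~(\ref{chain}) gives the lower bound in eq.~(\ref{a}). The theorem is proved.

\section{Test Cases: Water and dipolar hard spheres}
\label{test}

The charges of TIP3P water~\cite{TIP3P} lie within $0.093$~nm of the center of mass. We add a hard core of diameter $0.2$~nm. Some such regularization is needed for the canonical distribution to exist, because otherwise a hydrogen can reach the oxygen of another molecule at finite Lennard-Jones cost. With a switched Lennard-Jones potential and Ewald summation, as in Ref.~\cite{LuZhou}, the hypotheses of the theorem hold. Part (c) then gives one-site models with $\ln(1+s^2)\le CN/R$ at every state point, including ice and coexistence. These are the many-body potentials of eq.~(\ref{Ublock}). We make no such claim for the fitted pair potential of Ref.~\cite{LuZhou}.

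All our upper bounds were proved in the stronger form $\Omega\le e^\delta$, where $\delta$ is the stated bound on $\ln(1+s^2)$. They lead to a size-independent version of eq.~(\ref{s}) by the usual exponential moment argument~\cite{KRW}. Suppose that an extensive quantity $B$ satisfies
\[
\ln\av{e^{\lambda(B-\av{B})}}\le\lambda^2N\gamma^2/2\quad\text{for all real }\lambda .
\]
Jensen's inequality gives $\lambda(\cg{B}-\av{B})\le\delta+\lambda^2N\gamma^2/2$. Optimizing $\lambda$,
\[
N^{-1}|\cg{B}-\av{B}|\le\gamma\sqrt{2\delta/N}.
\]
For the one-site model this is at most $C\gamma R^{-1/2}$, whether or not $B$ was fitted. The pressure can be matched separately by a volume-dependent constant in $U$~\cite{DA}, which does not change $P_{cg}$.

The results concern the rate in $R$, and the constants are not small for water. The fluctuation formula for the dielectric constant $\varepsilon$~\cite{Neumann} gives $4\pi\chi\ge\varepsilon-1$. The bound (\ref{b}) per molecule therefore cannot be small unless the cutoff is at least several nanometers.

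As a second case, take $v=0$ and two charges $\pm e$ at $\pm b$. Suppose that $\lambda_0=4\pi\beta\|p_0\|^2<1$. Here the boundedness of $\chi$ can be proved at every density. Given the positions and molecular axes, $p=\sum_i\sigma_ip_i$ with signs $\sigma_i=\pm1$. Their law is proportional to $e^{\sigma\cdot W\sigma/2}$, where
\[
W_{ij}=\lambda_0\delta_{ij}-4\pi\beta(p_i,\Pi p_j),\qquad0\le W\le\lambda_0 .
\]
For an Ising law with $0\le W\le\lambda_0<1$, Eldan, Koehler and Zeitouni~\cite{EKZ} proved that every function $\Phi$ obeys
\[
(1-\lambda_0)\text{Var}\,\Phi\le\sum_i\big\langle\text{Var}(\Phi\,|\,\sigma_j,\ j\ne i)\big\rangle .
\]
Take $\Phi=(f,p)$, whose mean is zero by symmetry. The right side is at most $\sum_i(f,p_i)^2\le\|p_0\|^2\|f\|^2$, so $4\pi\chi\le\lambda_0/(1-\lambda_0)$. For oriented sites, parts (a) and (b) now give
\[
\frac c{R^3}\le{\cal E}(R)\le\frac{\lambda_0}{1-\lambda_0}\Big[\frac6{\rho(R-1)^3}+\frac1{2N}\Big].
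\]
The same bounds hold for the least value of $S_{rel}/N$.

\section{CONCLUSION}

We have bounded the exact distance of probability density matching for polar molecular fluids, at every state point and uniformly in the system size. For oriented sites the optimal error per molecule is of order $R^{-3}$, up to a power of $\ln R$. When the susceptibility is bounded, a pair potential attains the order $R^{-3}$, and no many-body potential of the same range has a better order. For one-site and other molecular mappings the error is at most of order $1/R$.

We have not shown that $1/R$ is optimal once orientations are eliminated, nor decided whether a logarithm is needed when $\chi$ diverges. The lower bound concerns potentials that are local in the molecular coordinates. It does not apply to models with an additional fluctuating field, through which electrostatics can be made local~\cite{MR}.

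\end{document}
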